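# Stable and Efficient Recovery of Sparse Analog Signals Down to the Minimal Sampling Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** A signal that uses an unknown set of $k$ out of $m$ generators of a shift-invariant space with period $T$ cannot in general be identified from samples taken at a rate below $2k/T$. Known methods that approach this rate are unstable, require an exhaustive search, or apply only to typical signals. We show that all three drawbacks can be avoided. At any rate $p/T$ with $p>2k$, we construct a filter bank and a polynomial-time algorithm that recover every such signal, under arbitrary noise, with error $O(p/(p-2k))$ times the noise level. For $p\ge 2k+1$ and $m\ge4k$, no filter bank and no algorithm can improve on this by more than a constant factor. We also determine what is possible below $2k/T$. At any rate above $(1+1/\ell)k/T$ the algorithm returns at most $\ell$ candidates, one of which is within a constant multiple of the noise level from the signal. This threshold is sharp for every $\ell$, and it tends to the rate $k/T$ needed when the generators are known. For multiband signals with unknown bands, we obtain stable recovery arbitrarily close to twice the Landau rate, and stable recovery up to a short list arbitrarily close to the Landau rate itself.

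## I. Introduction

The rate at which an analog signal must be sampled depends on what is known about it. A signal in a known shift-invariant (SI) space with $k$ generators and period $T$ requires $k/T$ samples per unit time. For a known spectral support, the corresponding quantity is the Landau rate [2]. Sub-Nyquist sampling deals with the harder case in which the $k$ generators are an unknown subset of a larger collection of size $m$. Multiband signals with unknown carriers are the leading example [3], [4].

In this setting uniqueness requires a rate of at least $2k/T$ [5], [6]. Eldar [1] reduced the problem to finite compressed sensing (CS) and obtained sampling schemes of rate $p/T$, where $p$ is the number of rows of a CS matrix. For stable recovery, $p$ is of order $k\log(m/k)$. As noted in [1], invertibility at the minimal rate leaves open whether recovery there can be stable and efficient. Later work brought the rate for all signals down to about $4k/T$ when $k\ll m$, and reached lower rates for typical signals. To our knowledge, no method approaching $2k/T$ in this regime was efficient, stable and valid for all signals.

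In this paper we prove three results.

1. At any rate $p/T>2k/T$, all $k$-sparse signals can be recovered in polynomial time, with noise amplified by $O(p/(p-2k))$ regardless of $m$.
2. This amplification is optimal up to an absolute constant, among all periodic samplers and all decoders, whenever $p\ge2k+1$ and $m\ge 4k$.
3. If the decoder may return $\ell$ candidates, then stable polynomial-time recovery is possible at any rate above $(1+1/\ell)k/T$. Below this rate it is impossible, provided $m\ge(\ell+1)k$.

Our sampler follows the filter bank of [1] with a random-sign mixer that acts on $L$ consecutive time steps, where $L$ is polynomial in $k$ and $\log m$. The analysis rests on a strengthening of the restricted isometry property (RIP) from single vectors to ensembles of vectors. This property allows a convex program to confine all signals consistent with the data to the neighborhood of one subspace of bounded dimension, which can then be searched.

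The paper is organized as follows. Section II describes periodic sampling in SI spaces. Section III formulates the problem and reviews earlier work. Section IV introduces the ensemble isometry property. The recovery algorithm and the main theorem appear in Section V, and the lower bounds in Section VI. Section VII gives two examples.

## II. Background: Periodic Sampling in SI Spaces

We consider signals
$$x(t)=\sum_{j=1}^m\sum_{b\in\mathbb Z}x_j[b]\,a_j(t-bT),$$
where the shifts of the generators $a_j(t)$ form a Riesz basis for their closed span. Let $\mathcal H=\ell_2(\mathbb Z)$. We identify $x(t)$ with $x=(x_1,\dots,x_m)\in\mathcal H^m=\mathbb C^m\otimes\mathcal H$ and use the norm $\|x\|^2=\sum_j\|x_j\|^2$, which is equivalent to the $L_2$ norm. We call $x$ *$k$-sparse* if at most $k$ of its components $x_j$ are nonzero. The *rank* of $x$ is the dimension of the span of its components.

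A *sampler* with period $L$ and $n$ channels is a bounded operator $\mathcal S:\mathcal H^m\to\mathcal H^n$ of the form
$$(\mathcal Sx)_i[b]=\langle s_i(t-bLT),x(t)\rangle,\qquad 1\le i\le n .$$
Its rate is $p/T$, where $p=n/L$. The filter banks of [1] have $L=1$.

The generators have biorthogonal functions $v_j(t)$, which satisfy $\langle v_j(t-bT),x(t)\rangle=x_j[b]$. Taking the $s_i(t)$ to be linear combinations of $v_j(t-rT)$, $0\le r<L$, we can therefore apply any $n\times mL$ matrix to the coefficients in each period, without sampling above the rate $p/T$. This is the construction of [1, Theorem 2] with $T$ replaced by $LT$. It allows us to describe samplers by their action on coefficients.

Throughout, $C$ and $c$ denote positive absolute constants, and $\preceq$ is the semidefinite order. A matrix $P$ on $\mathbb C^M$ acts on $\mathcal H^M$ as $P\otimes I$. For an operator $Z$ on $\mathcal H^M$ we write
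$$\Sigma(Z)=\sum_j Z_{jj}$$
for the sum of its diagonal blocks. This is an operator on $\mathcal H$ with the same trace as $Z$.

## III. Stable Recovery over a Union of Subspaces

### A. Problem Formulation

A decoder receives data $y\in\mathcal H^n$ and a noise level $\nu>0$. We say that it has *list size* $\ell$ and *noise gain* $K$ if, for every $y$ and $\nu$, it returns at most $\ell$ signals such that
$$\text{every $k$-sparse $x$ with }\|\mathcal Sx-y\|\le\nu\text{ is within $K\nu$ of one of them.}$$
The case $\ell=1$ is ordinary stable recovery. Both the signal and the noise may depend on the sampler. Since $K$ can be reduced by amplifying $\mathcal S$, the meaningful quantity is $K\beta$, where
$$\beta=\sup\{\|\mathcal Sx\|:\ x\text{ is $2k$-sparse},\ \|x\|=1\}.$$

As in the continuous-to-finite block of [1], [4], our decoder works with the $n\times n$ matrix
$$Q=\sum_b y[b]\,y[b]^* .$$
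For each candidate it outputs a matrix that maps $y[b]$ to the coefficients of the candidate in period $b$. Running times count real arithmetic operations given $Q$, with eigendecompositions charged their usual polynomial cost.

### B. Previous Work on Compressed Sensing

Algebraic decoders recover all sparse vectors from $2k$ exact measurements [7]. However, with $L=1$ and $p=O(k)$ the noise gain of any decoder grows as a power of $m/k$, as we recall in Section VI.

A long period turns the problem into one of block sparsity. Random matrices then give stable embeddings of the union of subspaces [6], but the associated decoder searches over all supports. Mixed $\ell_2/\ell_1$ minimization is efficient and succeeds with $p=O(k)$ [8], [9]. For long blocks, its guarantee for all signals requires $p>4k(1-k/m)$ [10].

Lower rates are known under weaker requirements. Subspace methods need only $p=k+1$ when the $k$ active sequences are linearly independent [3], [11]. Message passing with long blocks approaches $p=k$ for a signal chosen independently of the matrix [12]. No such method can cover all signals below $2k/T$.

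### C. Previous Work on List Decoding

Over finite fields, folded Reed–Solomon codes can be list decoded up to capacity [13]. The plan of first trapping the list in a small subspace is due to Guruswami and Wang [14]. The threshold $(1+1/\ell)k$ is the analog of the generalized Singleton bound [15], which Chen and Zhang [16] approached using subspace designs. These results motivated ours, but their proofs rely on exact ranks and give no control over additive noise.

Algebraic list decoding was applied to CS in [17]. List sizes for noisy sparse approximation were bounded in [18], where finding polynomial-time algorithms was left open.

We therefore face three questions:

1. Which property of a sampler can replace the exact rank conditions of coding theory?
2. How can it be used by an efficient algorithm?
3. How many well-separated sparse signals can have nearly the same samples?

## IV. Ensemble Isometries

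Let $\xi_{ijr}$ be independent uniform signs, and define $A:\mathcal H^M\to\mathcal H^n$ by
$$(Ah)_i[b]=\frac1{\sqrt n}\sum_{j=1}^M\sum_{r=0}^{L-1}\xi_{ijr}\,h_j[bL+r].\tag{1}$$
We say that $A$ has the *ensemble isometry property* EIP$(D,\theta)$ if
$$\Big|\sqrt{\operatorname{tr}AFA^*}-\sqrt{\operatorname{tr}F}\Big|\le\theta\sqrt{\operatorname{tr}G}
\quad\text{whenever }0\preceq F\preceq I_M\otimes G,\ \operatorname{rank}G\le D.\tag{2}$$
Here $F$ should be viewed as the correlation operator of an ensemble of signals. We always assume $D\ge M\ge2$. For a single signal, (2) reduces to a RIP.

**Proposition 1.** *If $h\in\mathcal H^M$ has rank at most $d$, then $hh^*\preceq d\,I_M\otimes\Sigma(hh^*)$. Consequently, EIP$(D,\theta)$ implies*
$$(1-\theta\sqrt d)\|h\|\le\|Ah\|\le(1+\theta\sqrt d)\|h\|.\tag{3}$$

*Proof.* Write $h=\sum_a e_a\otimes g_a$ with at most $d$ orthonormal vectors $e_a\in\mathbb C^M$. By Cauchy–Schwarz,
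$$hh^*\preceq d\sum_a e_ae_a^*\otimes g_ag_a^*\preceq d\,I_M\otimes\sum_a g_ag_a^* ,$$
and the last sum is $\Sigma(hh^*)$. Now apply (2). ∎

The operator inequality in Proposition 1 is the Schmidt number criterion of [19]. A scalar counterpart is used as a relaxation of sparsity in [20].

The next theorem is in the spirit of the bounds of Haagerup and Thorbjørnsen [21] for Gaussian matrices with matrix coefficients. We give a direct proof for signs, using the familiar splitting into creation and annihilation operators.

**Theorem 1.** *Let $0<\eta\le1$, $L\ge C(MD/\eta)^7$ and $p=n/L\ge1$. With probability at least $1-1/L$, the operator (1) has EIP$(D,p^{-1/2}+\eta)$.*

*Proof.* *Step 1: Reduction to one period.* Let $F,G$ be as in (2). Write $G=UU^*$ with $U:\mathbb C^D\to\mathcal H$. Then $F=HH^*$, where $H=(I_M\otimes U)\Gamma$ for a contraction $\Gamma$ on $\mathbb C^{MD}$. Split $\Gamma^T=[\Gamma_1\cdots\Gamma_M]$ into blocks of $D$ columns. For $u=(u_0,\dots,u_{L-1})\in\mathbb C^{LD}$ define
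$$f(u)^2=\frac1n\sum_i\Big\|\sum_{j,r}\xi_{ijr}\Gamma_ju_r\Big\|^2,\qquad g(u)^2=\sum_{j,r}\|\Gamma_ju_r\|^2 .$$
With $\Lambda=ML$, we have $f(u)^2\le\Lambda\|u\|^2$ and $g(u)^2\le M\|u\|^2$.

Take $u$ to consist of the transposed rows of $U$ in one period. Summing $f(u)^2$, $g(u)^2$ and $\|u\|^2$ over all periods gives $\operatorname{tr}AFA^*$, $\operatorname{tr}F$ and $\operatorname{tr}G$. By the triangle inequality in $\ell_2$, it suffices to prove
$$|f(u)-g(u)|\le(p^{-1/2}+\eta)\|u\|\quad\text{for all }u\text{ and }\Gamma.\tag{4}$$

*Step 2: Polynomial test vectors.* Fix $\Gamma$, and set $q=\lfloor\eta L/(4\sqrt M)\rfloor$ and $\tau=p^{-1/2}+\eta/2$. Let $u$ be a vector of polynomials of degree at most $q$ in the signs. In this step, all norms and inner products include the expectation over the signs. We claim that
$$\big|\,\|f(u)\|-\|g(u)\|\,\big|\le\tau\|u\|.\tag{5}$$

For a sign $\xi_e$, let $\partial_e$ delete $\xi_e$ from each multilinear monomial containing it and annihilate the other monomials. Multiplication by $\xi_e$ equals $\partial_e^*+\partial_e$. We have $\partial_e\partial_e^*=I-\partial_e^*\partial_e$, and $\partial_e$ commutes with $\partial_{e'}^*$ for $e\ne e'$. Also, $\sum_e\|\partial_ew\|^2\le q\|w\|^2$ when $\deg w\le q$.

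Suppose the signs are indexed by pairs $(a,b)\in\mathcal I\times\mathcal J$, and let $\deg w_b\le q$. Then
$$\Big\|\sum_b\partial_{ab}^*w_b\Big\|^2=\sum_b\|w_b\|^2-\sum_b\|\partial_{ab}w_b\|^2+\sum_{b\ne b'}\langle\partial_{ab'}w_b,\partial_{ab}w_{b'}\rangle .$$
The last two sums together are bounded in modulus by $\sum_{b,b'}\|\partial_{ab'}w_b\|^2$. Summing over $a$ gives
$$\bigg|\sum_a\Big\|\sum_b\partial_{ab}^*w_b\Big\|^2-|\mathcal I|\sum_b\|w_b\|^2\bigg|\le q\sum_b\|w_b\|^2.\tag{6}$$

Split the vector defining $f(u)$ into its $\partial^*$ part and its $\partial$ part. By (6) with $a=i$ and $b=(j,r)$, the norm of the first part differs from $\|g(u)\|$ by at most
$$(q/n)\|g(u)\|\le(q\sqrt M/L)\|u\|.$$
The second part has entries $n^{-1/2}\sum_j\Gamma_jw_{ij}$, where $w_{ij}=\sum_r\partial_{ijr}u_r$. Its norm is at most $\|w\|/\sqrt n$, because $\Gamma^T$ is a contraction. By (6) with $a=r$ and $b=(i,j)$,
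$$\|w\|^2=\sum_r\Big\langle\sum_{i,j}\partial_{ijr}^*w_{ij},u_r\Big\rangle\le\sqrt{L+q}\,\|w\|\,\|u\|.$$
Thus the second part has norm at most $(p^{-1/2}+q/L)\|u\|$, and (5) follows.

*Step 3: A tail bound.* For $s\in[0,1]$, define a Hermitian $LD\times LD$ matrix $W$ by
$$\langle u,Wu\rangle=(1-s)g(u)^2+s\tau^2\|u\|^2-s(1-s)f(u)^2 .$$
Define $W'$ in the same way with $f$ and $g$ exchanged. Everything below applies to both matrices.

The entries of $W$ have degree at most $2$ in the signs, and $W\preceq\Lambda I$. Since $s(1-s)(a+b)^2\le(1-s)a^2+sb^2$, (5) gives $\mathbb E\langle u,Wu\rangle\ge0$ whenever $\deg u\le q$.

Let $\varphi(z)$ be the Chebyshev polynomial of degree $q'=\lfloor q/2\rfloor$ evaluated at $1-2z/\Lambda$. Using the columns of $\varphi(W)$ as test vectors, we obtain
$$\mathbb E\operatorname{tr}W\varphi(W)^2\ge0 .$$
Put $\kappa=\eta^2/32$. We have $|\varphi|\le1$ on $[0,\Lambda]$, and $\varphi(z)\ge\frac12\exp(q'\sqrt{\kappa/\Lambda})$ for $z\le-\kappa$. The nonnegative eigenvalues contribute at most $LD\Lambda$ to the trace. Hence
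$$\mathbb P\{\lambda_{\min}(W)\le-\kappa\}\le\frac{4LD\Lambda}{\kappa}\exp\big(-2q'\sqrt{\kappa/\Lambda}\big)\le L^C\exp\big(-c\eta^2\sqrt L/M\big).$$

*Step 4: Uniformity.* The matrix $W$ is $2\Lambda$-Lipschitz in each of $\Gamma$ and $s$, in operator norm. The pairs $(\Gamma,s)$ have a net of mesh $\kappa/(4\Lambda)$ with at most $\exp(CM^2D^2\log L)$ points. Our assumption gives $M^3D^2/\eta^2\le L^{3/7}$ with $L$ large. A union bound therefore shows that, with probability at least $1-1/L$,
$$W,W'\succeq-(\eta^2/16)I\quad\text{for all }\Gamma\text{ and }s.$$

On this event, suppose that $\|u\|=1$ and $f(u)=g(u)+\tau+\zeta$ with $\zeta>0$. Put $a=g(u)+\zeta/2$, $b=\tau+\zeta/2$ and $s=a/(a+b)$. Then
$$\langle u,Wu\rangle\le(1-s)a^2+sb^2-\zeta^2/4-s(1-s)(a+b)^2=-\zeta^2/4,$$
so $\zeta\le\eta/2$. The same argument with $W'$ bounds $g(u)-f(u)$. This proves (4). ∎

## V. Recovery of Sparse SI Signals

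We derive the scheme in three steps. First, we compute a small subspace that passes near every low-rank signal consistent with the data. Second, we prove an inequality that limits the number of well-separated sparse solutions. Finally, we combine the two into a sampler and a decoder.

### A. Localization to a Subspace

**Theorem 2.** *Let $0<\gamma<1$, and set*
$$t=\lceil\gamma^{-1}\ln(300/\gamma)\rceil,\qquad D=\lceil M(1+6/\gamma)\rceil\,(M^2+1)^t.\tag{7}$$
*Suppose that the operator (1) has EIP$(D,\theta)$ with $\theta\sqrt k\le1-\gamma$. Given $y\ne0$, let $\nu_i=2^{-i}\|y\|$. Then there are subspaces $V_0,V_1,\ldots$ of $\mathcal H^M$, each of dimension at most $6/\gamma$, such that*
$$\operatorname{rank}h\le k,\quad\|Ah-y\|\le\nu_i\quad\Longrightarrow\quad\operatorname{dist}(h,V_i)\le75\,\nu_i/\gamma^2.\tag{8}$$
*The subspace $V_i$ can be computed from $Q$ in time polynomial in $n,L,D$ and $i$.*

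*Proof.* By (3), every $h$ of rank at most $k$ satisfies $\gamma\|h\|\le\|Ah\|\le2\|h\|$. We may therefore take $V_0=\{0\}$. Given $V_{i-1}$, write $\nu=\nu_i$ and let $h$ satisfy the hypothesis of (8). The construction below does not depend on $h$.

*Step 1: Reduction to finite dimension.* Write $Ah=\sum_jA_jh_j$. Let $\mathcal K_0\subset\mathcal H$ be spanned by the components of $A^*y$ and of the elements of $V_{i-1}$. Define
$$\mathcal K_{s+1}=\mathcal K_s+\sum_{j,j'}A_j^*A_{j'}\mathcal K_s,\qquad\mathcal K=\mathcal K_t .$$
Then $\dim\mathcal K\le D$.

Choose an orthogonal projection $P$ on $\mathbb C^M$, of rank at most $k$, with $Ph=h$. Every element of $E=P\mathcal H^M$ has rank at most $k$. Thus, for $B=A|_E$, the spectrum of $B^*B$ lies in $[\gamma^2,4]$. The least-squares solution $h_*=(B^*B)^{-1}B^*y$ satisfies $\|h_*-h\|\le\nu/\gamma$.

A rescaled Chebyshev polynomial $\varphi$ of degree $t$ has $\varphi(0)=1$ and
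$$\max_{[\gamma^2,4]}|\varphi|\le2\Big(\frac{2-\gamma}{2+\gamma}\Big)^t\le2e^{-\gamma t}\le\frac\gamma{150}.$$
Let $v\in V_{i-1}$ be closest to $h$. By induction, $\|h-Pv\|\le150\nu/\gamma^2$. With $\psi(z)=(1-\varphi(z))/z$, consider
$$h_*-\varphi(B^*B)(h_*-Pv)=Pv+\psi(B^*B)(B^*y-B^*BPv).$$
The right side lies in $\mathcal K^M$, because $P$ preserves each $\mathcal K_s^M$. The left side is within $3\nu/\gamma$ of $h$.

Let $h'$ be the orthogonal projection of $h$ onto $\mathcal K^M$. This projection commutes with $P$, so $h'\in E$. Therefore
$$\operatorname{rank}h'\le k,\qquad\|h-h'\|\le3\nu/\gamma,\qquad\|Ah'-y\|\le7\nu/\gamma.\tag{9}$$

*Step 2: A convex program.* Set $\sigma=14\nu/\gamma$ and $\lambda=\sigma^2/\gamma$. Over $z\in\mathcal K^M$ and Hermitian operators $Z$ on $\mathcal K^M$, consider
$$\begin{aligned}\max\ \ &\log\det(Z+\lambda I)\\ \text{s.t.}\ \ &zz^*\preceq Z\preceq k\,I_M\otimes\Sigma(Z),\\ &\operatorname{tr}A(Z-zz^*)A^*+\|Az-y\|^2\le\sigma^2 .\end{aligned}\tag{10}$$
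The last constraint is affine, since its quadratic terms in $z$ cancel. The program is therefore convex. By (9) and Proposition 1, the pair $(h',h'h'^*)$ is feasible.

Let $(z,Z)$ be feasible and within $1/3$ of the optimal value. We define $V_i$ as the span of the eigenvectors of $Z$ with eigenvalue at least $\lambda$.

*Step 3: The dimension of $V_i$.* Let $\phi(s)=s/(s+\lambda)$, and put
$$\Delta=\operatorname{tr}\phi(Z),\qquad F=\phi(Z-zz^*),\qquad G=\phi(k\Sigma(Z)).$$
Since $\phi$ is operator monotone, $F\preceq\phi(Z)\preceq I_M\otimes G$. Also $\operatorname{rank}G\le D$. The upper constraint on $Z$ gives
$$\operatorname{tr}G=k\operatorname{tr}Z\big(kI_M\otimes\Sigma(Z)+\lambda I\big)^{-1}\le k\operatorname{tr}Z(Z+\lambda I)^{-1}=k\Delta .$$
Eigenvalue interlacing gives $\operatorname{tr}F\ge\Delta-1$. Finally, $F\preceq(Z-zz^*)/\lambda$, so $\operatorname{tr}AFA^*\le\sigma^2/\lambda=\gamma$.

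If $\Delta\ge1$, then (2) yields
$$\sqrt{\Delta-1}\le\sqrt\gamma+(1-\gamma)\sqrt\Delta .$$
Multiplying by $\sqrt\Delta$ and using $\sqrt{\Delta(\Delta-1)}\ge\Delta-1$, we find $\gamma\Delta\le1+\sqrt{\gamma\Delta}$. Thus $\Delta\le3/\gamma$ in all cases, and $\dim V_i\le2\Delta\le6/\gamma$.

*Step 4: The distance to $V_i$.* We use the optimality argument of D-optimal design [22]. Let $R=\langle h',(Z+\lambda I)^{-1}h'\rangle$ and $s=\gamma/6$. The point $(1-s)(z,Z)+s(h',h'h'^*)$ is feasible. By the matrix determinant lemma, its objective exceeds that of $(z,Z)$ by at least
$$\operatorname{tr}\log(I-s\phi(Z))+\log(1+sR)\ge-\frac{s\Delta}{1-s}+\log(1+sR)\ge-\frac35+\log(1+sR).$$
This excess is at most $1/3$, so $R\le12/\gamma$. Hence
$$\operatorname{dist}(h',V_i)\le\sqrt{2\lambda R}\le5\sigma/\gamma=70\nu/\gamma^2 .$$
Together with (9), this proves (8).

*Step 5: Complexity.* Every sequence that the algorithm handles is obtained by applying a fixed matrix to $y[b]$ in each period. If two sequences are represented by matrices $R_1$ and $R_2$, then their inner product is $\operatorname{tr}R_1^*R_2Q$. Thus $\mathcal K$ and (10) can be formed from $Q$.

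Scale the data so that $\|y\|=1$. The feasible set is bounded, since (2) gives
$$\gamma^2\operatorname{tr}Z\le\operatorname{tr}AZA^*\le\sigma^2+(1+\sigma)^2.$$
Suppose that some $h$ satisfies the hypothesis of (8), and let $\kappa=\sigma^2/(4M^2LD)$. The point $(h',h'h'^*+\kappa I)$ satisfies both matrix inequalities with slack $\kappa I$. Since $\|A\|^2\le ML$, it satisfies the last constraint with slack $\sigma^2/2$.

The ratio of the outer and inner radii of the feasible set is therefore polynomial in $L$, $D$ and $2^i$. The ellipsoid method [23] then finds the required point in the stated time. If it finds no feasible point, then no such $h$ exists, and we set $V_i=\{0\}$. ∎

### B. Differences of Sparse Signals

The difference of two $k$-sparse signals satisfies the operator inequality of Proposition 1 with $d=2k$. Among $\ell+1$ signals, a suitable mixture of differences does better. We find the mixture by a fixed-point argument for graph Laplacians, of the kind used to construct diffusions on fractals [24].

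**Proposition 2.** *Let $x^0,\dots,x^\ell\in\mathcal H^m$ be $k$-sparse, and let $\mu=(1+1/\ell)k$. There are weights $w_{ab}\ge0$, not all zero, such that*
$$F=\sum_{a<b}w_{ab}(x^a-x^b)(x^a-x^b)^*\quad\text{satisfies}\quad F\preceq\mu\,I_m\otimes\Sigma(F).$$

*Proof.* By a Laplacian we mean a matrix $\Theta=\sum_{a<b}w_{ab}(e_a-e_b)(e_a-e_b)^T$ of size $\ell+1$ with all $w_{ab}\ge0$. Let $Y_j=\{a:x^a_j\ne0\}$, so that $\sum_j|Y_j|\le\ell\mu$.

Suppose first that all weights of $\Theta$ are positive. Then $\Theta$ has rank $\ell$, and its proper principal submatrices are invertible. Define
$$\Delta_j(\Theta)=\Theta_{:,Y_j}\,\Theta_{Y_j,Y_j}^{-1}\,\Theta_{Y_j,:},$$
with $\Delta_j=0$ if $Y_j$ is empty and $\Delta_j=\Theta$ if $Y_j$ contains every index. Then $0\preceq\Delta_j\preceq\Theta$ and $\operatorname{tr}\Theta^\dagger\Delta_j\le|Y_j|$. The matrices $\Delta_j$ and $\Theta$ have the same columns in $Y_j$.

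Moreover, the Schur complement $\Theta-\Delta_j$ is again a Laplacian. Indeed, eliminating a vertex $v$ removes its edges and adds $w_{av}w_{bv}/\Theta_{vv}$ to each remaining weight $w_{ab}$.

Let $\Theta_0$ be the Laplacian with unit weights, and let $\zeta>0$. For a Laplacian $\Theta$ of trace one, put $\Theta'=\Theta+\zeta\Theta_0$ and
$$\Psi(\Theta)=\Theta'+\sum_{j=1}^m\big(\Theta'-\Delta_j(\Theta')\big).$$
This is a nonzero Laplacian that depends continuously on $\Theta$. Brouwer's theorem, applied to $\Psi/\operatorname{tr}\Psi$, gives $\Theta$ with $\Psi(\Theta)=\rho\Theta$ for some $\rho>0$. Multiplying by $\Theta'^\dagger$ and taking traces,
$$(m+1)\ell-\ell\mu\le\rho\operatorname{tr}\Theta'^\dagger\Theta\le\rho\ell .$$
Thus $\rho\ge m+1-\mu$, and
$$\sum_j\Delta_j(\Theta')=(m+1)\Theta'-\rho\Theta\preceq\mu\Theta+(m+1)\zeta\Theta_0 .$$
Let $\zeta\to0$ along a subsequence. We obtain a Laplacian $\Theta$ of trace one and matrices $\Delta_j\succeq0$ with $\sum_j\Delta_j\preceq\mu\Theta$, where $\Delta_j$ agrees with $\Theta$ on the columns in $Y_j$.

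Define $F$ by the weights of $\Theta$, so that $F=X\Theta X^*$ with $X=[x^0\cdots x^\ell]$. Let $X_j=[x_j^0\cdots x_j^\ell]$. For $v\in\mathcal H^m$, put $u_j=X_j^*v_j$ and $u=\sum_ju_j$. Since $u_j$ is supported on $Y_j$, we have $\Theta u_j=\Delta_ju_j$. By Cauchy–Schwarz,
$$u^*\Theta u=\sum_ju^*\Delta_ju_j\le(\mu\,u^*\Theta u)^{1/2}\Big(\sum_ju_j^*\Theta u_j\Big)^{1/2}.$$
It follows that
$$\langle v,Fv\rangle\le\mu\sum_j\langle v_j,F_{jj}v_j\rangle\le\mu\sum_j\langle v_j,\Sigma(F)v_j\rangle .\qquad∎$$

### C. The Sampling and Recovery Scheme

Fix $\ell\ge1$ and $0<\varepsilon\le1/2$. Let $\delta=\varepsilon/8$ and $M=\lceil C\ell k\varepsilon^{-2}\log2m\rceil$. Let $\Phi$ be an $M\times m$ matrix with independent entries $\pm M^{-1/2}$. By the standard RIP theorem [25, Ch. 9], with probability at least $0.995$,
$$(1-\delta)\|x\|^2\le\|\Phi x\|^2\le(1+\delta)\|x\|^2\tag{11}$$
for all $(\ell+2)k$-sparse $x\in\mathbb C^m$. Summing over time, the same holds on $\mathcal H^m$.

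Our sampler is $\mathcal S=A\Phi$, with $A$ given by (1). Its sampling functions are
$$s_i(t)=\frac1{\sqrt n}\sum_{j=1}^M\sum_{r=0}^{L-1}\sum_{j'=1}^m\xi_{ijr}\Phi_{jj'}\,v_{j'}(t-rT).\tag{12}$$
The factor $\Phi$ is the filter bank of [1]. Its $M$ outputs have rank at most $k$, and $A$ removes this remaining redundancy.

**Theorem 3.** *For every $\ell\ge1$ there is a constant $c_\ell$ with the following property. Let $1\le k\le m$ and $0<\varepsilon\le1/2$, and suppose that*
$$L\ge(k\varepsilon^{-1}\log2m)^{c_\ell},\qquad p=\frac nL\ge\frac{(1+1/\ell)\,k}{1-\varepsilon}.$$
*With probability at least $0.99$, the sampler (12) has $\beta\le3$ and admits a decoder with list size $\ell$ and noise gain*
$$K\le C\ell^2/\varepsilon .$$
*The candidates are $k$-sparse. For fixed $\ell$, the running time is polynomial in $m$, $n$ and $\log(2+\|y\|/\nu)$.*

*Proof.* Set
$$\mu=(1+1/\ell)k,\qquad\gamma=\frac1{4\ell},\qquad\eta=\frac{\varepsilon}{8\sqrt\mu},\qquad\alpha=\frac\varepsilon4,$$
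and take $D$ from (7). For $c_\ell$ large enough, Theorem 1 applies. Thus, with probability at least $0.99$, both (11) and EIP$(D,\theta)$ hold, where $\theta=p^{-1/2}+\eta$. We have
$$\theta\sqrt\mu\le1-3\varepsilon/8,\qquad\theta\sqrt k\le(1+1/\ell)^{-1/2}\le1-\gamma .$$
By (3), $A$ has gain at most $1+\sqrt2$ on signals of rank at most $2k$. With (11), this gives $\beta\le3$.

Let $\mathcal M=\{\Phi x:x\text{ is $k$-sparse}\}$. By (11), it suffices to recover $h=\Phi x$, provided we store a sparse preimage of each candidate.

*Step 1: Separation.* We claim that among any $\ell+1$ elements $h^a=\Phi x^a$ of $\mathcal M$, there is a pair $a\ne b$ with
$$\|A(h^a-h^b)\|\ge\alpha\|h^a-h^b\|.\tag{13}$$
Take $F$ from Proposition 2 and let $F'=\Phi F\Phi^*$. The operator $F$ is supported on at most $(\ell+1)k$ generators, and $\operatorname{rank}\Sigma(F)\le(\ell+1)k\le D$. By (11),
$$F'\preceq(1+\delta)\mu\,I_M\otimes\Sigma(F),\qquad\operatorname{tr}F'\ge(1-\delta)\operatorname{tr}F .$$
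Furthermore,
$$\theta\sqrt{\mu\,\frac{1+\delta}{1-\delta}}\le\frac{1-3\varepsilon/8}{1-\varepsilon/8}\le1-\alpha .$$
Hence (2) gives $\operatorname{tr}AF'A^*\ge\alpha^2\operatorname{tr}F'$. Both sides are sums over pairs with the same weights $w_{ab}$, so some pair satisfies (13).

*Step 2: Rounding.* Given $v\in\mathcal H^M$ and $r>0$, we compute $\pi_r(v)\in\mathcal M$ such that
$$h\in\mathcal M,\quad\|h-v\|\le r\quad\Longrightarrow\quad\|\pi_r(v)-h\|\le3r.\tag{14}$$
We use iterative hard thresholding with its standard analysis [26], [25]. Start from $x^{(0)}=0$. Form $g=x^{(s)}+\Phi^*(v-\Phi x^{(s)})$, and let $x^{(s+1)}$ keep the $k$ components of $g$ with largest norm.

Let $h=\Phi x$, and let $J$ be the union of the supports of $x$ and $x^{(s+1)}$. Then $\|x^{(s+1)}-g_J\|\le\|x-g_J\|$. By (11),
$$\|x^{(s+1)}-x\|\le2\|g_J-x\|\le2\delta\|x^{(s)}-x\|+2\sqrt{1+\delta}\,r .$$
Since $\delta\le1/16$, the error is at most $5r/2$ after $O(\log(2+\|v\|/r))$ steps. Applying $\Phi$ gives (14).

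*Step 3: Search.* If $\nu\ge\|y\|$, then every consistent $h$ has $\|h\|\le2\nu/\gamma$, and we return $0$. Otherwise, take $V_i$ and $\nu_i$ from Theorem 2, and set
$$r_i=76\nu_i/\gamma^2,\qquad\rho_i=23r_i/\alpha .$$
We construct lists $\mathcal L_i\subset\mathcal M$ of size at most $\ell$ such that every $h\in\mathcal M$ with $\|Ah-y\|\le\nu_i$ is within $\rho_i$ of $\mathcal L_i$. The list $\mathcal L_0=\{0\}$ has this property. Given $\mathcal L_{i-1}$, proceed as follows.

1. Project each element of $\mathcal L_{i-1}$ onto $V_i$. Cover the ball in $V_i$ of radius $\rho_{i-1}$ around each projection by a net of mesh $\nu_i/\gamma^2$.
2. Apply $\pi_{r_i}$ to every net point. Keep the outputs $\hat h$ with $\|A\hat h-y\|\le10r_i$.
3. Let $\mathcal L_i$ be a maximal subset of these outputs with mutual distances greater than $20r_i/\alpha$.

The samples of any two retained outputs differ by at most $20r_i$. Hence (13) forces $|\mathcal L_i|\le\ell$.

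Now let $h\in\mathcal M$ satisfy $\|Ah-y\|\le\nu_i$. By induction, its projection onto $V_i$ lies in one of the balls. By (8), some net point is within $r_i$ of $h$. The corresponding output is within $3r_i$ of $h$. Its residual is at most $\nu_i+9r_i\le10r_i$, so it is retained. By maximality,
$$\operatorname{dist}(h,\mathcal L_i)\le3r_i+20r_i/\alpha\le\rho_i .$$

We stop at the index $i$ with $\nu\le\nu_i<2\nu$, where $\rho_i\le C\ell^2\nu/\varepsilon$. Since $\dim V_i\le24\ell$, each net can be taken to be a grid with at most $(C\ell/\varepsilon)^{48\ell}$ points. As $D$ and $1/\varepsilon$ are at most $L\le n$, the running time is as stated. ∎

Taking $\ell=1$ gives unique recovery at every rate $p/T>2k/T$, with noise gain $O(p/(p-2k))$. Taking $\ell=2$ and $\varepsilon=1/4$ shows that at exactly $2k/T$, two candidates suffice and the noise gain is an absolute constant.

For $\ell=1$ the noise level need not be known. Run the search for $B$ stages and return the element of the last nonempty list. Its residual is at most $C\max(\nu,2^{-B}\|y\|)$, so by (13) its error is at most $C\varepsilon^{-1}\max(\nu,2^{-B}\|y\|)$. For noiseless data, the output contains the true support once this bound falls below the norm of the smallest active component. A pseudo-inverse on that support then recovers $x$ exactly.

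## VI. Lower Bounds

We now show that the rate in Theorem 3 is sharp, that its noise gain for $\ell=1$ is of optimal order, and that a long period is necessary. Part (a) below adapts the bound of [15], and part (c) is a standard volume argument.

**Theorem 4.** *Suppose that a sampler with period $L$ and rate $p/T$ admits a decoder, efficient or not, with list size $\ell$ and finite noise gain $K$.*

*(a) If $m\ge(\ell+1)k$, then $p\ge(1+1/\ell)k$.*

*(b) If $\ell=1$ and $m\ge4k$, then*
$$K\beta\ge\frac{2k-1}{\sqrt2\,(p-2k+2)}.$$

*(c) If $\ell=1$ and $m\ge4k$, then $pL\ge k\log(m/4k)\big/\big(4\log(1+2K\beta)\big)$.*

*Proof.* Group each coefficient sequence into blocks of length $L$ and take Fourier transforms, as in [1, Proposition 1]. The sampler becomes multiplication by a bounded measurable matrix $V(\omega)=[V_1(\omega)\cdots V_m(\omega)]$, whose blocks have size $n\times L$. We write $V_S$ for the blocks indexed by $S$.

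(a) Suppose $p<(1+1/\ell)k$, and choose disjoint sets $S_0,\dots,S_\ell$ of size $k$. The system
$$V_{S_0}(\omega)d_0=\cdots=V_{S_\ell}(\omega)d_\ell$$
has $\ell n$ equations and $(\ell+1)kL>\ell n$ unknowns. The orthogonal projector onto its solution space is nonzero and measurable in $\omega$. Applying it to a suitable fixed vector gives signals $x^0,\dots,x^\ell$, not all zero, with disjoint supports and identical samples.

If all of them are nonzero, they are distinct. Otherwise some nonzero $k$-sparse signal has zero samples, and so do its multiples. In both cases $\ell+1$ distinct sparse signals have the same samples. Letting $\nu\to0$ gives a contradiction.

(b) Write a $2k$-sparse signal as $x=x'-x''$ with $x',x''$ both $k$-sparse. Applying the decoder to $y=\mathcal S(x'+x'')/2$ shows that $\|x\|\le K\|\mathcal Sx\|$. Hence, for almost every $\omega$, the matrix $V=V(\omega)$ satisfies
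$$\|d\|/K\le\|Vd\|\le\beta\|d\|\quad\text{whenever $d$ has at most $2k$ nonzero blocks.}\tag{15}$$
Fix such an $\omega$. Averaging $V_SV_S^*\preceq\beta^2I$ over all $S$ of size $2k$ gives $VV^*\preceq(m\beta^2/2k)I$.

Let $t=2k-1$ and $s=p-t$. For $|S|=t$, we estimate the Frobenius norm of $V_S^\dagger V$ in two ways.

For the upper bound, let $\Pi$ project onto the orthogonal complement of the range of $V_S$. It has rank $sL$. For $j\notin S$, the matrix with blocks $-V_S^\dagger V_j$ on $S$ and $I$ at $j$ is mapped by $V$ to $\Pi V_j$. By (15),
$$\|V_S^\dagger V_j\|_F^2+L\le K^2\|\Pi V_j\|_F^2 .$$
Sum over $j\notin S$. Since $\|V_S^\dagger V_S\|_F^2=tL\le(m-t)L$, we obtain
$$\|V_S^\dagger V\|_F^2\le K^2\beta^2\,\frac{sLm}{2k}.\tag{16}$$

For the lower bound, fix $J$ of size $t-1$. Let $\mathcal R$ consist of the vectors in the row space of $V$ that vanish on the blocks in $J$. Since $V_J$ has full column rank, $\dim\mathcal R\le(s+1)L$. Let $\tau_i$ be the trace of the $i$th diagonal block of the orthogonal projector onto $\mathcal R$. Then $\sum_i\tau_i\le(s+1)L$.

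For $i\notin J$, put $S=J\cup\{i\}$, and let $W_i$ be the $L$ rows of $V_S^\dagger V$ corresponding to $i$. These rows lie in $\mathcal R$, and their $i$th block is the identity. By Cauchy–Schwarz, $L^2\le\tau_i\|W_i\|_F^2$. By convexity of $1/\tau$, the average of $\|W_i\|_F^2$ over $i\notin J$ is at least
$$\frac{L(m-t+1)}{s+1}\ge\frac{Lm}{2(s+1)}.$$
Averaging also over $J$, the mean of $\|V_S^\dagger V\|_F^2$ over all $S$ of size $t$ is at least $tLm/(2(s+1))$. Comparison with (16) gives
$$K^2\beta^2\ge\frac{kt}{s(s+1)}\ge\frac{t^2}{2(s+1)^2}.$$

(c) There are at least $(m/4k)^{k/2}$ subsets of size $k$ whose pairwise intersections have fewer than $k/2$ elements [25, Ch. 10]. Place their normalized indicator vectors in the first entries of the blocks. This gives unit vectors at mutual distance at least $1$. By (15), their images are $1/K$-separated points in a ball of radius $\beta$ in $\mathbb C^n$. Comparing volumes gives $(m/4k)^{k/2}\le(1+2K\beta)^{2n}$. ∎

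By (15) we also have $K\beta\ge1$. Theorems 3 and 4 therefore determine the best noise gain for unique recovery. For $m\ge4k$ and rational $p\ge2k+1$,
$$c\,\frac p{p-2k}\ \le\ \inf K\beta\ \le\ C\,\frac p{p-2k},$$
where the infimum is over all samplers of rate $p/T$ and all decoders. The upper bound is attained in polynomial time.

## VII. Examples

### A. Multiband Signals

Suppose that the spectrum of $x(t)$ lies in $[0,W]$ Hz and occupies at most $N$ unknown intervals of total length at most $\Omega\le W/2$. The Landau rate is $\Omega$, and blind recovery of all such signals requires the rate $2\Omega$ [4].

As in [1], divide $[0,W]$ into $m$ equal bins. Take the normalized ideal bandpass filters as generators, with $T=m/W$. Their shifts are orthonormal, so $\|x\|$ is the $L_2$ norm. At most $k=\lfloor\Omega m/W\rfloor+2N$ bins are active. Choosing $m=\lceil2NW/(\varepsilon\Omega)\rceil$ gives $k/T\le(1+\varepsilon)\Omega$. Theorem 3 then yields two schemes.

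- At rate $(2+C\varepsilon)\Omega$, every such signal is recovered with $L_2$ error at most $C\nu/\varepsilon$.
- At rate $(1+C\varepsilon)\Omega$, every such signal is within $C\nu/\varepsilon^3$ of one of at most $\lceil1/\varepsilon\rceil$ computed candidates.

For fixed $\varepsilon$, both decoders run in polynomial time. The error bounds do not depend on $N$, on $W/\Omega$, on the spacing of the bands, or on correlations between them. In the second scheme, a single list serves the entire time axis.

### B. Correlated Signals

Suppose that all $m$ coefficient sequences may be nonzero, but that they span a space of dimension at most $k$. This models correlated signals, as in [27]. It also covers signals that are sparse after an unknown change of generators.

Take $\Phi=I$, $M=m\ge2$ and $\ell=1$, and let $\mathcal M$ be the set of all signals of rank at most $k$. In the proof of Theorem 3, (13) now follows from (3) with $d=2k$. Truncating the singular value decomposition gives (14). The rest of the proof is unchanged. Thus, with $L$ polynomial in $m/\varepsilon$, all such signals are recovered with noise gain $C/\varepsilon$ whenever $p\ge2k/(1-\varepsilon)$.

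Restricting to a single period gives a finite-dimensional statement. For such $L$, one set of $\lceil2kL/(1-\varepsilon)\rceil$ random-sign measurements allows stable polynomial-time recovery of every $m\times L$ matrix of rank at most $k$.

## VIII. Conclusion

For sparse signals in SI spaces, requiring stability, polynomial running time and a guarantee for all signals does not raise the rate threshold. The threshold is $2k/T$ for unique recovery and $(1+1/\ell)k/T$ for lists of size $\ell$. For unique recovery with $p\ge2k+1$, the optimal noise gain is of order $p/(p-2k)$.

Several questions remain. Our sampler is random, and the exponents in its period and running time are far too large for direct implementation. The period is polylogarithmic in $m$, but Theorem 4 only forces it to be logarithmic. Finally, our upper and lower bounds on the noise gain for unique recovery do not match in the range $2k\le p<2k+1$.
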